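\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\Ess{{\mathcal E}}
\def\Des{\mathrm{Des}}

\begin{document}
\pagestyle{plain}
\title{Presenting the cohomology of a Schubert variety by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M15, 14N15, 20F55}
\keywords{Schubert variety, cohomology presentation, divided difference,
bigrassmannian, essential set}

\begin{abstract}
We give a short proof of the theorem of [Reiner--Woo--Yong '11] that the
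cohomology of a Schubert variety is cut out of that of the flag manifold
by grassmannian Schubert classes lying above the essential set. The proof
combines the lifting property of Bruhat order with an average over a
parabolic subgroup, and applies to every finite Coxeter group. Their
smaller generating sets in type $A$ are recovered by row reduction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro-section}

Let $G$ be a complex semisimple algebraic group, with Borel subgroup $B$
and Weyl group $W$. Write $S$ for the set of simple reflections and $V$
for the reflection representation over a field $\Bbbk$ of characteristic
zero. Borel \cite{Borel} identified $H^\star(G/B,\Bbbk)$, after halving
degrees, with the {\bf coinvariant algebra}
\begin{equation}
\label{coinvariants}
H:=\Bbbk[V]/(\Bbbk[V]^W_+).
\end{equation}
The {\bf Schubert varieties} $X_w:=\overline{BwB/B}$ supply a basis of
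homology, and the dual basis of $H$ consists of the {\bf Schubert classes}
$\sigma_w$. Since $X_w$ is the union of the cells $BuB/B$ with $u\leq w$
in Bruhat order, restriction gives $H^\star(X_w)\cong H/I_w$, where
$$
I_w:=\Bbbk\text{-span of }\{\sigma_u : u\not\leq w\}.
$$
To present $H^\star(X_w)$ economically, one wants a small subset of these
classes that still generates $I_w$ as an ideal.

In type $A$, Akyildiz, Lascoux and Pragacz \cite[Theorem~2.2]{ALP} showed
that permutations with one descent are enough. Reiner, Woo and Yong
\cite{RWY} sharpened this and extended it to all types. Their statement
uses the following terms.
\begin{enumerate}
\item[$\bullet$] The {\bf descent set} of $u$ is
$\Des(u):=\{s\in S: us<u\}$.
\item[$\bullet$] One calls $u$ {\bf grassmannian} when it has at most one
descent, and {\bf bigrassmannian} when the same is also true of $u^{-1}$.
\item[$\bullet$] The {\bf essential set} $\Ess(w)$ consists of the
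Bruhat-minimal members of $\{u\in W: u\not\leq w\}$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1.1]{RWY}}]
\label{main-theorem}
Let $w\in W$. All members of $\Ess(w)$ are bigrassmannian, and
\begin{equation}
\label{main-generators}
\bigcup_{v\in\Ess(w)}\{\sigma_u : u\geq v,\ \Des(u)=\Des(v)\}
\end{equation}
generates the ideal $I_w$. In particular, so do the classes $\sigma_u$
with $u$ grassmannian and $u\not\leq w$.
\end{theorem}

The only earlier proof of the full statement that we know is the original
one. It first computes a family of Schubert structure constants by
induction on length \cite[Lemma~2.2]{RWY}. A second induction, on
colength, then eliminates the unwanted classes, using parabolic
factorizations and the monotonicity of the projection onto minimal coset
representatives \cite[Theorem~2.3]{RWY}. The bigrassmannian property is
imported from Lascoux and Sch\"utzenberger \cite{LS} and Geck and Kim
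\cite{GeckKim}. The structure constant computation is closely tied to the
Leray--Hirsch theorem for $G/B\to G/P$; see Drellich and Tymoczko
\cite{DT}.

Our proof needs no structure constants, coset factorizations or
Leray--Hirsch theorem. It rests on the definition of a divided difference,
written as
$$
f-s(f)=\alpha_s\,\partial_s(f).
$$
If an ideal is closed under $\partial_s$, this says that $s$ acts
trivially on its space of minimal generators. The generators may therefore
be averaged over the group generated by all such $s$. We also prove the
bigrassmannian property directly, in one paragraph.

The averaging device is Chevalley's, from his proof that $\Bbbk[V]^W$ is a
polynomial ring \cite{Chevalley}. The principle it yields,
Lemma~\ref{averaging-lemma}, is an elementary case of the known descent
theory for modules with divided differences; compare Holm and Sjamaar
\cite{HolmSjamaar} and Lonergan \cite[Lemma~2.1]{Lonergan}. Our
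contribution is to observe that the ideals in Theorem~\ref{main-theorem}
are sums of ideals to which this principle applies.

Section~\ref{proof-section} contains the entire proof of
Theorem~\ref{main-theorem}. It is written for an arbitrary finite Coxeter
group, so it gives \cite[Theorem~2.4]{RWY} as well. The later sections are
not needed for it. Section~\ref{extension-section} passes to integer
coefficients and to $G/P$. Section~\ref{type-A-section} gives a short proof
of the second main result of \cite{RWY}, which trims the generating sets
further in type $A$.

\section{Proof of Theorem~\ref{main-theorem}}
\label{proof-section}

Let $(W,S)$ be any finite Coxeter system, with identity $e$ and length
function $\ell$. Let $\Bbbk$ be a field of characteristic zero over which
the reflection representation $V$ and the simple roots $\alpha_s$ are
defined, and define $H$ by \eqref{coinvariants}. The group $W$ acts on $H$
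by graded ring automorphisms, and the ideal $H_+$ of elements without
constant term is nilpotent. The {\bf divided differences}
$\partial_s(f):=(f-s(f))/\alpha_s$ on $\Bbbk[V]$ induce operators on $H$.

We use three standard facts. The first two belong to the basic Schubert
calculus of \cite{BGG,Demazure}, extended to finite Coxeter groups in
\cite[Chapter~IV]{Hiller}.
\begin{enumerate}
\item[(a)] $H$ has a basis $\{\sigma_u\}_{u\in W}$, with $\sigma_u$
homogeneous of degree $\ell(u)$ and $\sigma_e=1$, such that
$$
\partial_s(\sigma_u)=
\begin{cases}
\sigma_{us}&\text{if }us<u,\\
0&\text{if }us>u.
\end{cases}
$$
For a Weyl group this is the basis of Schubert classes.
\item[(b)] For each $v\in W$, the subspace
$$
J_v:=\Bbbk\text{-span of }\{\sigma_u:u\geq v\}
$$
is an ideal. For a Weyl group it is the kernel of restriction to
$\bigcup_{u\not\geq v}X_u$. In general, $H$ is generated in degree one,
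and multiplication by a linear form sends $\sigma_u$ into the span of the
$\sigma_{u'}$ with $u'>u$ \cite[\S IV.3]{Hiller}.
\item[(c)] {\bf Lifting property} \cite[Proposition~2.2.7]{BjornerBrenti}:
if $x\leq y$, and $s\in S$ satisfies $xs>x$ and $ys<y$, then $x\leq ys$
and $xs\leq y$. The same holds with $s$ multiplying on the left.
\end{enumerate}

For $K\subseteq S$, let $W_K$ be the subgroup generated by $K$. For an
ideal $I$, put
$$
I^K:=\{f\in I:\partial_s(f)=0\text{ for all }s\in K\}.
$$

\begin{lemma}
\label{averaging-lemma}
If an ideal $I$ of $H$ satisfies $\partial_s(I)\subseteq I$ for all
$s\in K$, then $I^K$ generates $I$.
\end{lemma}

\begin{proof}
For $f\in I$ and $s\in K$ we have
$$
f-s(f)=\alpha_s\,\partial_s(f)\in H_+I.
$$
Thus $W_K$ preserves $I$, hence also $H_+I$, and it acts trivially on
$I/H_+I$. So $f$ is congruent modulo $H_+I$ to its average
$\frac{1}{|W_K|}\sum_{x\in W_K}x(f)$. This average lies in $I^K$, being
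the image of a $W_K$-invariant polynomial. Therefore $I=HI^K+H_+I$.
Iterating gives $I=HI^K+H_+^mI$ for all $m$, and $H_+^m=0$ for large $m$.
\end{proof}

\begin{proposition}
\label{J-proposition}
For any $v\in W$, the classes $\sigma_u$ with $u\geq v$ and
$\Des(u)\subseteq\Des(v)$ generate $J_v$.
\end{proposition}

\begin{proof}
Take $K:=S\setminus\Des(v)$. If $s\in K$, $u\geq v$ and $us<u$, then
$us\geq v$ by (c). Hence $\partial_s(J_v)\subseteq J_v$ by (a), and
Lemma~\ref{averaging-lemma} shows that $J_v^K$ generates $J_v$. Again by
(a), the kernel of $\partial_s$ is spanned by the $\sigma_u$ with
$s\notin\Des(u)$. So $J_v^K$ is spanned by the listed classes.
\end{proof}

It remains to see that essential elements have only one descent. The
induction below is of the kind used for Deodhar's criterion
\cite[Theorem~2.6.1]{BjornerBrenti}.

\begin{lemma}
\label{neighbor-lemma}
If $v\not\leq w$, then at most one $s\in S$ satisfies $vs\leq w$.
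\end{lemma}

\begin{proof}
Induct on $\ell(w)$. If $w=e$, then $vs\leq w$ forces $s=v$. Otherwise
choose $t\in S$ with $tw<w$. By (c), the set $\{x:x\leq w\}$ is stable
under left multiplication by $t$. Replacing $v$ by $tv$ therefore changes
neither the hypothesis nor the set of $s$ in question, and we may assume
$tv>v$. Suppose $vs\leq w$. Then $vs<v$, because $v\not\leq w$, and so
$$
\ell(tvs)\geq\ell(tv)-1=\ell(v)>\ell(vs).
$$
Now (c) gives $vs\leq tw$. Since $v\not\leq tw$, there is at most one such
$s$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $v\in\Ess(w)$. By minimality, $vs\leq w$ for every $s\in\Des(v)$, so
$v$ is grassmannian by Lemma~\ref{neighbor-lemma}. So is $v^{-1}$, which
lies in $\Ess(w^{-1})$ because inversion preserves Bruhat order. Any
$u\geq v$ differs from $e$ and so has a descent. For such $u$, the
condition $\Des(u)\subseteq\Des(v)$ thus means $\Des(u)=\Des(v)$. Finally,
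$I_w=\sum_{v\in\Ess(w)}J_v$ by the definition of $\Ess(w)$, and
Proposition~\ref{J-proposition} applies to each summand.
\end{proof}

\begin{example}
Take $w=132$ in $S_3$, so that $\Ess(w)=\{213\}$ and
$K=\{(2\leftrightarrow3)\}$. The class $\sigma_{231}=x_1x_2$ lies in $I_w$
but not in \eqref{main-generators}. Its average is
$\frac12x_1(x_2+x_3)=-\frac12x_1^2$, and the congruence in
Lemma~\ref{averaging-lemma} reads
$$
\sigma_{231}=-\tfrac12\,\sigma_{312}+\tfrac12(x_2-x_3)\,\sigma_{213}.
$$
\end{example}

\section{Extensions to $\ZZ$ coefficients and to $G/P$}
\label{extension-section}

In this section $W$ is the Weyl group of $G$.

\subsection{Integer coefficients}

The ring $H_\ZZ:=H^\star(G/B,\ZZ)$ is the $\ZZ$-span of the Schubert
classes in $H$. It is preserved by each $\partial_s$, by (a). It contains
each root $\alpha_s$, as the Chern class of a line bundle, and so it is
also preserved by $s=1-\alpha_s\partial_s$. To avoid dividing by $|W_K|$,
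we replace the average by a Demazure-type operator, as is done in
\cite{HolmSjamaar} and \cite[\S4.3]{RWY}.

\begin{proposition}
\label{integral-proposition}
Lemma~\ref{averaging-lemma} holds for homogeneous ideals of $H_\ZZ$.
Consequently, Proposition~\ref{J-proposition} and
Theorem~\ref{main-theorem} hold over $\ZZ$.
\end{proposition}

\begin{proof}
Let $s_1\cdots s_m$ be a reduced word for the longest element $z$ of
$W_K$, and set $D:=\partial_{s_1}\cdots\partial_{s_m}$. By (a), we have
$D(\sigma_z)=1$, and a product of divided differences along a nonreduced
word is zero. Hence $\partial_sD=0$ for $s\in K$, and $D(I)\subseteq I^K$.

Let $I'$ be the ideal generated by $I^K$. The Leibniz rule
$$
\partial_s(gf)=\partial_s(g)\,f+s(g)\,\partial_s(f)
$$
shows that $\partial_s(I')\subseteq I'$ for $s\in K$. Let $f\in I$ be
homogeneous. By induction on degree, $\partial_s(f)\in I'$ for $s\in K$.
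Thus $\partial_s(gf)\equiv\partial_s(g)f$ modulo $I'$ for all
$g\in H_\ZZ$. Applying this $m$ times gives
$$
f=D(\sigma_z)\,f\equiv D(\sigma_zf)\equiv0 \pmod{I'}.
$$
So $I=I'$. The rest of Section~\ref{proof-section} is unchanged.
\end{proof}

\subsection{Partial flag manifolds}

We return to coefficients in $\Bbbk$. If $P\supseteq B$ is the parabolic
subgroup attached to $K\subseteq S$, then $H^\star(G/P)$ is the subring
$H^{W_K}$, spanned by the $\sigma_u$ with no descent in $K$. Each Schubert
variety of $G/P$ has preimage $X_w$ in $G/B$ for some $w$ with
$K\subseteq\Des(w)$, and its cohomology is $H^{W_K}/(I_w\cap H^{W_K})$. We
recall the deduction of the following from \cite[Theorem~3.2]{RWY}.

\begin{corollary}
If $K\subseteq\Des(w)$, then \eqref{main-generators} generates
$I_w\cap H^{W_K}$ as an ideal of $H^{W_K}$.
\end{corollary}

\begin{proof}
If $v\in\Ess(w)$ had a descent $s\in K$, then $vs\leq w$ and (c) would
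give $v\leq w$. So the classes \eqref{main-generators} are
$W_K$-invariant. Given an invariant $f\in I_w$, write it as a combination
of these classes and average the coefficients over $W_K$.
\end{proof}

\section{The smaller generating sets in type $A$}
\label{type-A-section}

\subsection{Rectangles and Schur functions}

Let $W=S_n$, and work over $\ZZ$. We recall the standard dictionary for
the Grassmannian of $r$-planes in $\CC^n$; see \cite{Manivel}. Its
cohomology ring $A\subseteq H_\ZZ$ is the quotient of the ring $\Lambda$
of symmetric functions by the span of the Schur functions $s_\lambda$ with
$\lambda\not\subseteq(n-r)^r$. In particular, in $A$ the elementary and
complete symmetric functions satisfy
\begin{equation}
\label{vanishing}
e_k=0\ \text{ for }k>r,\qquad h_k=0\ \text{ for }k>n-r.
\end{equation}
When $\Des(u)\subseteq\{(r\leftrightarrow r+1)\}$, one has
$\sigma_u=s_\lambda$ with $\lambda=(u_r-r,\ldots,u_1-1)$. For these
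permutations, Bruhat order is containment of partitions.

A bigrassmannian $v$ with descent $(r\leftrightarrow r+1)$ corresponds to
a rectangle $i^j$, where $1\leq i\leq n-r$ and $1\leq j\leq r$. By
Proposition~\ref{integral-proposition}, $J_v$ is generated by the ideal
$$
J:=J_v\cap A=\ZZ\text{-span of }\{s_\mu:\mu\supseteq i^j\}
$$
of $A$.

\begin{theorem}[{\cite[Theorem~4.8]{RWY}}]
\label{type-A-theorem}
Put $a:=\min(n-r-i,\,r-j)$ and $b:=\min(i,j)$. Each of the sets
\begin{gather}
\{s_\mu: i^j\subseteq\mu\subseteq((i+a)^b,i^{j-b})\},\label{set-one}\\
\{s_\mu: i^j\subseteq\mu\subseteq(i^j,b^a)\}\label{set-two}
\end{gather}
generates $J$ in $A$, and hence generates $J_v$ in $H_\ZZ$.
\end{theorem}

St.~Dizier and Yong \cite{StDizierYong} have shown that these sets are
minimal. Similar lists of Schur functions containing a rectangle occur in
Pragacz's work on degeneracy loci \cite{Pragacz}.

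\subsection{Proof of Theorem~\ref{type-A-theorem}}

We pass through the same three intermediate generating sets as \cite{RWY},
whose third step also uses the Jacobi--Trudi determinant. Their two
inductions on dominance order and their two special identities
\cite[Lemmas~4.14 and~4.15]{RWY} are replaced by one product and by row
operations. The facts on symmetric functions used below are in
\cite[\S\S I.2, I.3, I.5]{Macdonald}.

\vskip.1in
\noindent
{\sf Step 1.} {\it $J$ is generated by the $s_\mu$ with
$\mu\supseteq i^j$ and exactly $j$ rows.}

Split any $\mu\supseteq i^j$ as $(\kappa,\tau)$, where $\kappa$ consists
of the first $j$ rows. In $\Lambda$, the coefficient of $s_\nu$ in
$s_\kappa s_\tau$ equals that of $s_\tau$ in $s_{\nu/\kappa}$. It vanishes
unless $\nu\supseteq\kappa$ and $|\nu|=|\mu|$. Such a $\nu$ has at most
$|\tau|$ boxes below row $j$. If it has exactly $|\tau|$, then
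$\nu=(\kappa,\gamma)$ for some $\gamma$, and $s_{\nu/\kappa}=s_\gamma$.
Hence $s_\kappa s_\tau-s_\mu$ is a combination of $s_\nu$ with
$\nu\supseteq i^j$ having fewer than $|\tau|$ boxes below row $j$. The
claim follows by induction on $|\tau|$.

\vskip.1in
\noindent
{\sf Step 2.} {\it One may also require $\mu_1\leq i+a$.}

With the conventions $h_0=1$ and $h_k=0$ for $k<0$, define row vectors
$$
R_p:=(h_{p-j+1},\ldots,h_{p-1},h_p)\in A^j,
$$
and let $M$ be the $A$-module generated by the $R_p$ with $p\geq i$. For
$\mu$ with $j$ rows, the Jacobi--Trudi identity reads
$$
s_\mu=\det(R_{\mu_1+j-1},R_{\mu_2+j-2},\ldots,R_{\mu_j}).
$$
So by Step 1, $J$ is the ideal generated by the determinants of $j$-tuples
from $M$. By multilinearity, it is enough to take $j$ distinct members of
any generating set of $M$.

The identity $\sum_k(-1)^ke_kh_{m-k}=0$ for $m\geq1$, together with
\eqref{vanishing}, gives
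$$
R_p=\sum_{k=1}^r(-1)^{k-1}e_kR_{p-k}\quad\text{for }p\geq i+r,
\qquad
R_p=0\quad\text{for }p\geq n-r+j.
$$
Since $\min(i+r,\,n-r+j)=i+j+a$, the vectors $R_p$ with $i\leq p<i+j+a$
generate $M$. Up to sign, their determinants are the $s_\mu$ with
$i^j\subseteq\mu\subseteq(i+a)^j$. If $j\leq i$, this is already the set
\eqref{set-one}.

\vskip.1in
\noindent
{\sf Step 3.} {\it If $i<j$, one may also require
$\mu_{i+1}=\cdots=\mu_j=i$.}

For $i\leq p<j$, the first nonzero entry of $R_p$ is $h_0=1$, in position
$j-p$. Use these $j-i$ rows as pivots to clear the first $j-i$ entries of
each remaining generator $R_p$, $j\leq p<i+j+a$, and call the result
$R'_p$. The pivots and the $R'_p$ still generate $M$. The $R'_p$ are
supported in only $i$ columns, so a determinant involving more than $i$ of
them is zero. A nonzero determinant of $j$ generators therefore uses all
the pivots $R_{j-1},\ldots,R_i$, and its value is then unchanged on
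replacing each $R'_p$ by $R_p$. Up to sign, these determinants are the
$s_\mu$ from Step 2 whose last $j-i$ parts equal $i$. This is the set
\eqref{set-one}.

\vskip.1in
Finally, the ring involution $s_\lambda\mapsto s_{\lambda'}$ of $\Lambda$
exchanges $(r,i,j)$ with $(n-r,j,i)$ and leaves $a$ and $b$ unchanged. It
carries \eqref{set-one} for the latter triple to \eqref{set-two} for the
former. \qed

\section{A remaining question}

A minimal generating set for a general $I_w$ is still unknown, even in
type $A$; see \cite[Question~5.1]{RWY} and \cite{AGR}. The proof of
Lemma~\ref{averaging-lemma} says which part of $J_v$ maps onto
$J_v/H_+J_v$, but does not give the size of this quotient.

\begin{question}
For bigrassmannian $v$ outside type $A$, which of the classes in
Proposition~\ref{J-proposition} can be chosen to form a basis of
$J_v/H_+J_v$?
\end{question}

\end{document}
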